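\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The isodiametric problem in odd tori: a complete solution for $\Z_5^n$ and the growth rate for every odd modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size of a subset of $\Z_q^n$ of Lee diameter $d$ has been known since the 1990s for even $q$ and for $q=3$. We determine it for $q=5$ and all $n$ and $d$. For every odd $q$ and $d=\delta n+O(1)$ we determine it up to a factor $O(\sqrt n)$, and we find the value of $\delta$ at which balls cease to be asymptotically optimal. For $q\ge9$, beyond this value, truncated balls are exponentially larger than all products of a ball and a subtorus.
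\end{abstract}

\section{Introduction}

\subsection{Sets of given diameter in grids and tori}

How many vertices of a graph can be chosen so that all their distances are at most $d$? For the cube the answer is Kleitman's theorem~\cite{Kl}. Grids were treated by Kleitman and Fellows~\cite{KF}, Du and Kleitman~\cite{DK}, Ahlswede, Cai and Zhang~\cite{ACZ}, and Bollob\'as and Leader~\cite{BL}.

Our graph is the torus $\Z_q^n$, the Cartesian power of a cycle. Its distance is the Lee metric of coding theory, where sets of bounded diameter are called anticodes and yield upper bounds on codes~\cite{Et}. We write $L_q(n,d)$ for the largest size of a subset of $\Z_q^n$ of diameter at most $d$.

\subsection{Truncated balls, definitions, notation}

Let $q=2m+1\ge3$ and represent $\Z_q$ by $\{-m,\dots,m\}$. The distance of $x,y\in\Z_q^n$ is $\|x-y\|$, where $\|x\|=\sum|x_i|$. The ball $\{x:\|x\|\le\rho\}$ is denoted by $B_n(\rho)$. The problem is trivial for $d\ge mn$.

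\begin{defn}
For $0\le k\le m$ and $x\in\Z_q$, take the distance on the circle $\mathbb R/q\Z$ from $x$ to $0$ if $m-k$ is even, and from $x$ to $\frac12$ if $m-k$ is odd. Let $f_k(x)$ be the number in $[\frac{m-k}2,\frac{m+k}2]$ nearest to this distance. The \emph{truncated ball} with \emph{types} $k_1,\dots,k_n$ is
$$T(k_1\dots k_n;d)=\Big\{x\in\Z_q^n:\ \sum_i f_{k_i}(x_i)\le d/2\Big\}.$$
\end{defn}

We always have $f_k(x)+f_k(y)\ge|x-y|$. Indeed, if one of the two distances was decreased, the left side is at least $m$, and otherwise the triangle inequality applies. So a truncated ball has diameter at most $d$.

Note that $f_m(x)=|x|$ and $f_0\equiv m/2$. A truncated ball using only these two types is the product of a ball and a subtorus, and we call it a \emph{cylinder}. Exponents in a list of types denote repetition. For $0<z\le1$ put
$$P_k(z)=\sum_{x\in\Z_q}z^{f_k(x)},\qquad P(z)=\max_{0\le k\le m}P_k(z),\qquad \bar f_k(z)=\frac{zP_k'(z)}{P_k(z)}.$$

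For $q=5$ we use a second representation. Let $\Omega_n=\{0,1\}^{2n}$, with positions $2i-1$ and $2i$ forming the $i$th \emph{column}. Under the measure $\mu$ the columns are independent, and each equals $00$ with probability $\frac25$ and each of $10,01,11$ with probability $\frac15$. We identify vectors with sets, write $\bar x$ for the complement of $x$, and let $\sigma(x)$ be the number of ones minus the number of columns.

\begin{defn}
Fix an integer $t\ge1$ and let $\Lambda=\Z+t/2$. A function $g:\Omega_n\to\Lambda$ is \emph{admissible} if $g(\bar x)=-g(x)$ for all $x$, and changing a $0$ to a $1$ always increases $g$ by $0$ or $1$. It is \emph{shifted} if moving a $1$ to an empty position further left never decreases $g$.
\end{defn}

For each $n$ there are only finitely many admissible functions.

\subsection{The history of the odd case}

Bollob\'as and Leader~\cite{BL} solved the problem in tori of even side. There every point has an antipode, so a bound on the diameter of a set says that the set is far from its antipodal copy. Odd tori have no such symmetry. For $d<m$ the question reduces to the one in the grid. For $q=3$ the Lee metric is the Hamming metric, and the answer is a case of the diametric theorem of Ahlswede and Khachatrian, which proved a conjecture of Frankl and F\"uredi~\cite{FF}.

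\begin{theorem}[\cite{AK2}]
For $0\le d<n$ we have $L_3(n,d)=\max_{r\le n}|T(1^r0^{n-r};d)|$.
\end{theorem}

Thus cylinders are optimal for $q=3$. As far as we know, for no odd $q\ge5$ has $L_q(n,d)$, or even its exponential growth rate for $d$ proportional to $n$, been determined. Asymptotic results for the average distance, in place of the largest one, are in~\cite{AA}.

\subsection{The main results}

Our starting point is the compression of F\"uredi, Gerbner and Vizer~\cite{FGV} for intersecting families of multisets. They freeze all but two columns, replace each slice of fixed size by a canonical one, and use a potential function to reach a family on which the intersections can be controlled. We follow this scheme in $\Omega_n$, with different canonical slices. The new difficulty is that a slice must keep its $\mu$-weight, which ordinary shifting can decrease. We construct two compressions that preserve the weight on average.

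\begin{theorem}\label{thm:comp}
For every $n\ge1$ and every $\Phi:\Lambda\to\mathbb R$, the maximum of $\E_\mu\Phi(g)$ over the admissible functions on $\Omega_n$ is attained by a shifted function.
\end{theorem}

This leads to the complete solution for $q=5$.

\begin{theorem}\label{thm:five}
Let $0\le d<2n$ and $t=2n-d$.

$(i)$ If $t$ is even, then
$$L_5(n,d)=\max_{r\le n}|T(2^r0^{n-r};d)|=\max_{r\le n}5^{n-r}|B_r(r-t/2)|.$$

$(ii)$ If $t$ is odd, then
$$L_5(n,d)=|T(2^{r-1}1\,0^{n-r};d)|,\quad\text{where } r=\min\big\{n,\max\{1,\tfrac52(t-1)\}\big\}.$$
\end{theorem}

The deduction adapts the generating set and pushing--pulling methods of Ahlswede and Khachatrian~\cite{AK,AK3}; see Filmus~\cite{Fi} for their weighted form. Those arguments use measures that are invariant under all permutations of the positions, and $\mu$ is not.

For general odd $q$, truncated balls give the correct growth rate.

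\begin{theorem}\label{thm:rate}
For every odd $q$, all $n,d$ and all $0<z\le1$ we have $L_q(n,d)\le z^{-d/2}P(z)^n$. If $q$ and $0<\delta<m$ are fixed, $n\to\infty$ and $d=\delta n+O(1)$, then some truncated ball has $\Omega(R^n/\sqrt n)$ points, where
$$R=\min_{0<z\le1}z^{-\delta/2}P(z).$$
Hence this truncated ball is optimal up to a factor $O(\sqrt n)$, and $L_q(n,d)^{1/n}\to R$.
\end{theorem}

Let $z_q$ be the least $z>0$ that satisfies $z^{m-1/2}+2z^m=1$ or $P_m(z)=P_0(z)$, and put $\delta_q=2\bar f_m(z_q)$. For example, $\delta_3=2/3$ and $\delta_5=8/5$, while $\delta_q/m\to2/\ln3-1=0.82\ldots$ as $q\to\infty$.

\begin{theorem}\label{thm:balls}
Fix an odd $q$ and $0<\delta<m$. Let $n\to\infty$ and $d=\delta n+O(1)$.

$(i)$ If $\delta<\delta_q$ and $d$ is even, then $L_q(n,d)=(1+O(e^{-cn}))|B_n(d/2)|$ for some $c>0$.

$(ii)$ If $\delta>\delta_q$, then $L_q(n,d)$ is exponentially larger than $|B_n(d/2)|$. For $q\ge9$ it is also exponentially larger than every cylinder $T(m^r0^{n-r};d)$.
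\end{theorem}

We do not obtain the exact value of $L_q(n,d)$ for $q\ge7$.

\subsection{Warm up: compressing one coordinate}

List $\Z_q$ as $0,1,-1,2,-2,\dots$, and let $\rk x\in\{0,\dots,2m\}$ be the place of $x$ in this list. Put $D(a,b)=\min\{m,\lceil(a+b)/2\rceil\}$. The following compression is of the standard kind used in~\cite{KF,ACZ,BL}.

\begin{lemma}\label{lem:arc}
If $X,Y\subseteq\Z_q$ have $a+1\ge1$ and $b+1\ge1$ elements, then $\max_{x\in X,\,y\in Y}|x-y|\ge D(a,b)$. Equality holds for initial segments of the list.
\end{lemma}

\begin{proof}
Suppose that the maximum is $e<m$. Then $X$ misses $Y+\{e+1,\dots,q-e-1\}$. Adding $\{0,1\}$ enlarges every nonempty proper subset of $\Z_q$, so this sumset has at least $|Y|+q-2e-2$ elements. Hence $a+b\le2e$. The initial segments are the intervals $[-\lfloor a/2\rfloor,\lceil a/2\rceil]$ and $[-\lfloor b/2\rfloor,\lceil b/2\rceil]$, whose elements differ by at most $\lceil(a+b)/2\rceil$.
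\end{proof}

Call $A\subseteq\Z_q^n$ \emph{compressed} if it is closed under lowering the rank of a coordinate.

\begin{corollary}\label{cor:down}
Some compressed set $A$ of diameter at most $d$ has $L_q(n,d)$ points. Any $x,y\in A$ satisfy $\sum_iD(\rk x_i,\rk y_i)\le d$.
\end{corollary}

\begin{proof}
Take a largest set with the least total rank. Replacing its sections in one direction by initial segments keeps the diameter at most $d$, by Lemma~\ref{lem:arc}. So the set is compressed. By the same lemma, the sum is the distance of two points obtained from $x$ and $y$ by lowering ranks.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $t=2n-d\ge1$, then $L_5(n,d)\le5^n\mu(g\ge t/2)$ for some admissible $g$ on $\Omega_n$.
\end{lemma}

\begin{proof}
Define $\phi:\Z_5^n\to\Omega_n$ coordinatewise by $0\mapsto11$, $1\mapsto10$, $-1\mapsto01$ and $\pm2\mapsto00$. It maps the uniform measure to $\mu$. In one coordinate $|\phi(x)\cap\phi(y)|\ge2-D(\rk x,\rk y)$. So, for $A$ as in Corollary~\ref{cor:down}, any two members of $\phi(A)$, equal or not, share at least $t$ elements.

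Put $g_1(x)=t/2-\min_{S\in\phi(A)}|S\setminus x|$. Since $|S\setminus x|+|S'\setminus\bar x|\ge|S\cap S'|$, we have $g_1(x)\le-g_1(\bar x)$. Let $g_0=0$ for even $t$ and $g_0=x_1-\frac12$ for odd $t$. The median $g(x)$ of $g_1(x)$, $g_0(x)$ and $-g_1(\bar x)$ is admissible, and $g\ge g_1=t/2$ on $\phi(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:comp}}

\subsection{Families on two columns}

Name the positions of two columns $1,2$ and $3,4$, from left to right, and give each subset of $[4]$ the weight $25\mu$. Singletons have weight $2$ and triples have weight $1$. The pairs $12$ and $34$ have weight $2$, and the other pairs have weight $1$. We view the pairs of a family as a graph. Every triangle and every star with three edges has weight $4$.

For $\U\subseteq2^{[4]}$ define $\Psi^+\U$ and $\Psi^-\U$ layer by layer.
\begin{itemize}
\item The membership of $\emptyset$ and of $[4]$ is unchanged.
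\item The singletons are replaced by an equally long initial segment of $1,2,3,4$, and the triples by an equally long initial segment of $123,124,134,234$.
\item A triangle is replaced by $\{12,13,23\}$. Any other graph is replaced by the initial segment of $12,13,14,23,24,34$ of the same weight. No segment has weight $1$ or $7$. In these two cases $\Psi^+$ uses the weights $2$ and $6$, respectively, and $\Psi^-$ uses $0$ and $8$.
\end{itemize}
Write $\U^*=\{S:\bar S\notin\U\}$.

\begin{lemma}\label{lem:two}
Let $\Psi$ be $\Psi^+$ or $\Psi^-$.

$(i)$ If $\U\subseteq\V$, then $\Psi\U\subseteq\Psi\V$.

$(ii)$ $\Psi(\U^*)=(\Psi\U)^*$.

$(iii)$ If $\V$ contains the upper (lower) shadow of $\U$, then $\Psi\V$ contains the upper (lower) shadow of $\Psi\U$.
\end{lemma}

\begin{proof}
$(i)$ A proper supergraph is heavier, and $\{12,13,23\}$ lies between the segments of weights $3$ and $5$. The other layers are clear.

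$(ii)$ Complementation maps each of the three lists to one of them in reverse order, and it preserves the weights of pairs. The weights of the graphs of $\U$ and $\U^*$ add up to $8$, and one is a triangle exactly when the other is.

$(iii)$ Shadows between the layers $0,1$ or $3,4$ depend only on cardinalities.

The upper shadow of one singleton is a star, and the lower shadow of one triple is a triangle. By $(i)$, $\Psi\V$ then contains $\{12,13,14\}$ or $\{12,13,23\}$, as required. Two singletons or two triples give five pairs, of weight at least $6$, so $\Psi\V$ contains all pairs except possibly $34$. This again suffices. Three singletons or three triples give all pairs.

Finally, both shadows of the image of a graph $\Gamma$ are initial segments, so it is enough to see that they are no larger than those of $\Gamma$. A shadow of $\Gamma$ has size at most $2$ only if $\Gamma$ has at most one edge. The image is then empty or $\{12\}$, and it is empty if $\Gamma$ is. The lower shadow has size $3$ only if $\Gamma$ lies in a triangle, and the upper shadow has size $3$ only if $\Gamma$ lies in a star. By $(i)$, the image then lies in a triangle or a star as well.
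\end{proof}

\subsection{Compressing an admissible function}

For $n=1$ it is enough to exchange the two positions if necessary. Let $n\ge2$. Among the maximizers choose $g$ with the least value of
$$I(g)=\E_\mu\Big[g(x)\sum_{i=1}^{2n}ix_i\Big].$$
Fix two columns. For $v\in\Lambda$ and a setting $y$ of the other columns, let $\U_{v,y}=\{S\subseteq[4]:g(S,y)\ge v\}$. Admissibility amounts to the following conditions:
\begin{itemize}
\item $\U_{v,y}$ contains its upper shadow;
\item $\U_{v-1,y}$ contains $\U_{v,y}$ and its lower shadow;
\item $\U_{v,y'}\subseteq\U_{v,y}\subseteq\U_{v-1,y'}$ if $y'$ arises from $y$ by deleting a $1$;
\item $\U_{1-v,\bar y}=\U_{v,y}^*$.
\end{itemize}
By Lemma~\ref{lem:two}, the families $\Psi^\pm\U_{v,y}$ define admissible functions $g^\pm$.

On each layer, the average $\chi$ of the indicators of $\Psi^+\U_{v,y}$ and $\Psi^-\U_{v,y}$ has the same weight as $\U_{v,y}$. Hence the distribution of $g$ is the average of those of $g^+$ and $g^-$, and both $g^\pm$ are maximizers.

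Moreover, $\chi$ fills each layer in nondecreasing order of $\sum ix_i$; note that $14$ and $23$ have the same sum. So $\chi$ minimizes the weighted total of $\sum ix_i$ among the $[0,1]$-valued functions of its weight on that layer. Summing over the layers, $v$ and $y$ gives $I(g^+)+I(g^-)\le2I(g)$.

By the choice of $g$ equality holds. Thus every layer of every $\U_{v,y}$ is a minimizer too, and so it is closed under passing to a set with a smaller sum. The two columns were arbitrary, so $g$ is shifted.\qed

\section{Proof of Theorem~\ref{thm:five}}

Let $X\in\Omega_r$ and $Y\in\Omega_\ell$ be independent and $\mu$-distributed. Put
$$V_r(g)=\Pr\big(\sigma(X)+g(Y)\ge t/2\big),\qquad M(r,\ell)=\max_gV_r(g),$$
where $g$ runs over the admissible functions on $\Omega_\ell$. Lemma~\ref{lem:transfer} says that $L_5(n,d)\le5^nM(0,n)$. We shall decrease $\ell$ step by step, either by moving the first column of $Y$ into $X$ or by discarding its last column.

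Let $w(u)=\Pr(\sigma(X)=u)$. This is a convolution power of $(\frac25,\frac25,\frac15)$, so it is log-concave. Also
\begin{equation}\label{eq:reflect}
\mu(\bar y)=2^{\sigma(y)}\mu(y),\qquad w(-u)=2^uw(u).
\end{equation}

\subsection{A lemma about rounding}

Let $(c_1,c_2,c_3,c_4)=(00,10,01,11)$. The \emph{profile} of $g$ at $y\in\Omega_{\ell-1}$ consists of the four numbers $e_i(y)=g(c_i,y)-\sigma(c_i)$. Comparing with the definitions, $g$ is admissible and shifted if and only if
\begin{itemize}
\item[(E1)] no $e_i$ decreases when a $1$ is added to $y$ or moved left in $y$;
\item[(E2)] $e_i(\bar y)=-e_{5-i}(y)$;
\item[(E3)] $e_1\ge e_2\ge e_3\ge e_4$;
\item[(E4)] $e_{i+2}(y')\ge e_i(y)-1$ for $i=1,2$, whenever $y'$ equals $y$ or arises from $y$ by deleting a $1$.
\end{itemize}
Note that (E3) and (E4) imply $e_i(y')\ge e_i(y)-1$ for all $i$.

For $v\in\Lambda$ let $j_v(y)=|\{i:e_i(y)\ge v\}|$. By (E3), these numbers determine $g$. Condition (E1) says that they are monotone in $y$, and (E2) says that $j_v(y)+j_{1-v}(\bar y)=4$. Condition (E4) says that every pair $(j_{v+1}(y),j_v(y'))$ is \emph{allowed}, meaning that it has one of the forms $(0,\ast)$, $(\ast,4)$, $(1,3)$.

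\begin{defn}
A \emph{rounding} is a system $\psi=(\psi_v)_{v\in\Lambda}$ of nondecreasing maps of $\{0,\dots,4\}$ to itself, each fixing $0$ and $4$, such that
\begin{itemize}
\item $\psi_v(j)+\psi_{1-v}(4-j)=4$;
\item every pair $(\psi_{v+1}(1),\psi_v(3))$ is allowed;
\item all values are $0$ or $4$, except that $\psi_1$ may take the value $1$, $\psi_{1/2}$ the value $2$, and $\psi_0$ the value $3$.
\end{itemize}
\end{defn}

Let $g$ be admissible and shifted. The numbers $\psi_v(j_v(y))$ again satisfy the three conditions above, and in particular they are nonincreasing in $v$. So they define a shifted admissible function $\psi g$. Functions of this form are called \emph{rounded}.

\begin{lemma}\label{lem:random}
Let $\alpha_v,\gamma_v>0$ satisfy $\alpha_v\le\gamma_{1-v}$ and $\alpha_{v+1}\gamma_v\le2$ for all $v\in\Lambda$. Let $W_v(j)$ be the sum of the first $j$ terms of $(\alpha_v,1,1,\gamma_v)$. Then there is a random rounding with $\E W_v(\psi_v(j))\ge W_v(j)$ for all $v$ and $j$.
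\end{lemma}

\begin{proof}
Take one uniform random number $\xi\in(0,1)$. For $v>0$ let $p=2$, $1$ or $0$ according as $v=\frac12$, $v=1$ or $v>1$. For $p\le j\le4$ put
$$\theta_v(j)=\frac{W_v(j)-W_v(p)}{W_v(4)-W_v(p)},\qquad
\psi_v(j)=\begin{cases}4&\text{if }\xi<\theta_v(j),\\ p&\text{otherwise,}\end{cases}$$
and $\psi_{1-v}(4-j)=4-\psi_v(j)$. Together with $\psi_1(0)=0$ and $\psi_0(4)=4$ this defines all values. For $v>0$,
$$\theta_{v+1}(1)\le\frac{\alpha_{v+1}}{\alpha_{v+1}+2}\le\frac1{1+\gamma_v}\le\theta_v(3),$$
so $(\psi_{v+1}(1),\psi_v(3))$ is allowed. For $v=0$ this pair is $(1,3)$, and the case $v<0$ follows from that of $-v$ by symmetry. Thus $\psi$ is a rounding.

For $v>0$ and $j\ge p$ we have $\E W_v(\psi_v(j))=W_v(j)$. The inequality for $\psi_{1-v}(4-j)$ reads
$$1-\theta_v(j)\ge\frac{W_{1-v}(4-j)}{W_{1-v}(4-p)}.$$
The left side is the share of the first $4-j$ terms in the sum of the first $4-p$ terms of $(\gamma_v,1,1,\alpha_v)$. The right side is the same share for $(\alpha_{1-v},1,1,\gamma_{1-v})$. The inequality holds because $\gamma_v\ge\alpha_{1-v}$ and $\alpha_v\le\gamma_{1-v}$.
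\end{proof}

To handle the last column, define the \emph{mirror} of $g$ by
$$g^\circ(x_1,\dots,x_{2\ell})=\sigma(x)-g(x_{2\ell},\dots,x_1).$$
This is an involution that preserves admissibility and shiftedness.

\begin{lemma}\label{lem:round}
Let $g$ be admissible and shifted. There are roundings $\psi$ and $\psi'$ with $V_r(\psi g)\ge V_r(g)$ and $V_r((\psi'g^\circ)^\circ)\ge V_r(g)$.
\end{lemma}

\begin{proof}
Conditioning on $\sigma(X)$ gives
\begin{equation}\label{eq:front}
V_r(g)=\sum_y\mu(y)\sum_{v}\ \sum_{i:\,e_i(y)\ge v}\mu(c_i)\,w\big(t/2-v-\sigma(c_i)\big).
\end{equation}
With $u=t/2-v$, the four possible terms of the inner sum are proportional to $2w(u+1)$, $w(u)$, $w(u)$, $w(u-1)$.

Suppose first that $w$ is positive everywhere. Then $\lambda(u)=w(u-1)/w(u)$ is nondecreasing. Put $\gamma_v=\lambda(u)$ and $\alpha_v=2/\lambda(u+1)$, so that $\alpha_{v+1}\gamma_v=2$. By \eqref{eq:reflect},
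$$\alpha_v=\lambda(-u)\le\lambda(t-1-u)=\gamma_{1-v}.$$
So some outcome of the rounding in Lemma~\ref{lem:random} does not decrease \eqref{eq:front}.

Our $w$ has finite support. We apply this argument to its convolution with $\varepsilon^{|u|}2^{-u/2}$, which is positive, log-concave and satisfies \eqref{eq:reflect}, and let $\varepsilon\to0$. Only finitely many functions $\psi g$ exist, so one of them works for $w$.

If $e_i^\circ$ is the profile of $g^\circ$, then similarly
\begin{equation}\label{eq:back}
1-V_r(g)=\sum_y\mu(y)\sum_{v}\ \sum_{i:\,e^\circ_i(y)\ge v}\mu(c_i)\,w\big(t/2-1+v-\sigma(y)\big).
\end{equation}
Use Lemma~\ref{lem:random} with $\alpha_v=\gamma_v=1$. Then $\E\psi_v(j)\ge j$, and equality holds because $\psi_v(j)+\psi_{1-v}(4-j)=4$. We have $5\sum_{i\le j}\mu(c_i)=j+\mathbf 1_{j>0}$ and $\psi_v(0)=0$. So rounding $g^\circ$ does not increase \eqref{eq:back} in expectation.
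\end{proof}

By Theorem~\ref{thm:comp} and Lemma~\ref{lem:round}, for $\ell\ge1$ the maximum $M(r,\ell)$ is attained by a rounded function, and also by a function whose mirror is rounded.

\subsection{The case $t=2a$}

Let $h$ be rounded. At each $y$ its profile is either constant or one of
$$(1,0,0,0),\qquad(0,0,0,-1),\qquad(1,0,0,-1).$$
Let $Y^+$, $Y^-$ and $Y^0$ be the sets on which these three occur. By (E2), $Y^0$ is closed under complementation.

We change the profile on these sets in two ways. The function $h'$ has profile $(0,0,0,0)$ on all three. Thus $h'(c,y)=\sigma(c)+e_2(y)$, and $e_2=e_3$ is admissible on $\Omega_{\ell-1}$. The function $h''$ has the profiles
$$(1,1,0,0),\qquad(0,0,-1,-1),\qquad(0,0,0,0),$$
respectively. It is admissible too. Indeed, its profile at every $y$ is $(\lceil s/2\rceil,\lceil s/2\rceil,\lfloor s/2\rfloor,\lfloor s/2\rfloor)$ with $s=e_1+e_4$. Here $s(\bar y)=-s(y)$, and adding a $1$ to $y$ increases $s$ by $0$, $1$ or $2$. For fixed $y$, the function $h''$ is a constant plus either $\sigma(c)$ or the first bit of $c$.

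\begin{lemma}\label{lem:evenfront}
If $\ell\ge1$ and $w(a-1)\ge2w(a)$, then $M(r,\ell)\le M(r+1,\ell-1)$.
\end{lemma}

\begin{proof}
Let $h$ be a rounded maximizer. By \eqref{eq:front},
\begin{multline*}
5\big(V_r(h')+V_r(h'')-2V_r(h)\big)\\
=\big(w(a-1)-2w(a)\big)\big(\mu(Y^+)+2\mu(Y^0)\big)+\big(w(a-1)-w(a)\big)\mu(Y^-)\ge0.
\end{multline*}
So $h'$ is a maximizer as well, and $V_r(h')=V_{r+1}(e_2)$.
\end{proof}

\begin{lemma}\label{lem:evenback}
If $\ell\ge1$ and $w(a-1)<2w(a)$, then $M(r,\ell)\le M(r,\ell-1)$.
\end{lemma}

\begin{proof}
Let $g$ be a maximizer for which $h=g^\circ$ is rounded, and let $g',g''$ be the mirrors of $h',h''$. The function $g'$ does not depend on the last column, so it suffices to show that it is a maximizer. By \eqref{eq:back}, with $u=\sigma(y)$,
\begin{multline*}
5\big(V_r(g')+V_r(g'')-2V_r(g)\big)\\
=\sum_{y\in Y^+}\mu(y)w(a-u)+2\sum_{y\in Y^0}\mu(y)\big(2w(a-u)-w(a-1-u)\big).
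\end{multline*}
We prove that the last sum is nonnegative. Put $\nu(j)=2^{j/2}w(j)$ and $N(u,j)=\nu(j-u)+\nu(j+u)$. By \eqref{eq:reflect}, the terms of $y$ and $\bar y$ add up to
$$\mu(y)\,2^{(u-a+1)/2}\big(\sqrt2\,N(|u|,a)-N(|u|,a-1)\big).$$
The hypothesis says that $N(0,a-1)<\sqrt2\,N(0,a)$. It is therefore enough to show that all $2\times2$ minors of the matrix $(N(u,j))_{u,j\ge0}$ are nonnegative, since then
$$N(0,a)\,N(|u|,a-1)\le N(0,a-1)\,N(|u|,a).$$

For $r=0$ the matrix is diagonal and nonnegative. Increasing $r$ by one convolves $\nu$ with a multiple of $(1,\sqrt2,1)$. Up to a positive factor, this multiplies $N$ on the left by a tridiagonal matrix. Its diagonal entries are $\sqrt2$, its $(0,1)$ entry is $2$, and its other entries next to the diagonal are $1$. In a nonnegative tridiagonal matrix, a $2\times2$ minor can be negative only if it is a principal minor on consecutive indices. Here those minors equal $0$ or $1$. The Cauchy--Binet formula completes the induction on $r$.
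\end{proof}

One of Lemmas~\ref{lem:evenfront} and~\ref{lem:evenback} always applies. After $n$ steps we get $M(0,n)\le M(r,0)=\Pr(\sigma(X)\ge t/2)$ for some $r\le n$. With $\phi$ as in Lemma~\ref{lem:transfer}, we have $\sigma(\phi(x))=1-f_2(x)$ on $\Z_5$, and $f_0\equiv1$. So this probability is the density of $T(2^r0^{n-r};d)$, which proves part $(i)$.

\subsection{The case $t=2a+1$}

Now the profile of a rounded function is either constant or $(\frac12,\frac12,-\frac12,-\frac12)$. Suppose that $g^\circ$ is rounded. Then $g$ does not depend on the last position. Write it as $g(x,b)$, where $x\in\Omega_{\ell-1}$ and $b$ is the first bit of the last column. For every $x$,
\begin{equation}\label{eq:last}
g(x,0)=g(x,1)\qquad\text{or}\qquad g(x,b)=\sigma(x)+b-\tfrac12\quad(b=0,1).
\end{equation}

\begin{lemma}\label{lem:oddback}
If $\ell\ge2$ and $\ell-1\ge5a$, then $M(0,\ell)\le M(0,\ell-1)$.
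\end{lemma}

\begin{proof}
Take a shifted maximizer satisfying \eqref{eq:last}. For $1\le i\le2\ell-2$ put $g_i(x)=g(x,1-x_i)$. This is admissible on $\Omega_{\ell-1}$; it is nondecreasing in $x_i$ because $g$ is shifted.

The event $g\ge t/2$ depends on $b$ only when $\sigma(x)=a$ and the second alternative of \eqref{eq:last} holds. For such an $x$ it has probability $\frac25$, whereas $g_i(x)\ge t/2$ holds exactly when $x_i=0$. The proportion of these $i$ is $\frac{\ell-1-a}{2\ell-2}\ge\frac25$. So the average of $V_0(g_i)$ is at least $V_0(g)$.
\end{proof}

\begin{lemma}\label{lem:oddfront}
If $\ell\ge2$ and $r+1\le5a$, then $M(r,\ell)\le M(r+1,\ell-1)$.
\end{lemma}

\begin{proof}
Take a shifted maximizer satisfying \eqref{eq:last}, and write $x=(c,y)$ with $y\in\Omega_{\ell-2}$. If $e_i(y,0)\ne e_i(y,1)$, these two numbers are $\sigma(y)-\frac12$ and $\sigma(y)+\frac12$. Hence $j_{1/2}(y,0)=j_{1/2}(y,1)$ whenever $\sigma(y)\ne0$. By Lemma~\ref{lem:round} we may replace $g$ by a maximizer $\psi g$. This keeps the last equality, and $g$ remains independent of the last position.

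Let $Y_b=\{y:j_{1/2}(y,b)=2\}$. The sets $Y_0$ and $Y_1$ agree outside the level $\sigma=0$. On that level complementation exchanges them and preserves $\mu$. So $\mu(Y_0)=\mu(Y_1)$, which means that the event $y\in Y_b$ is independent of $b$.

Define $h(y,1)=e_2(y,1)$ and $h(y,0)=e_3(y,0)$. By (E1)--(E4), $h$ is admissible on $\Omega_{\ell-1}$. If $y\notin Y_b$, then $g=\sigma(c)+h$. If $y\in Y_b$, then $h=b-\frac12$, while $g-\sigma(c)$ is $\frac12$ or $-\frac12$ according as the second bit of $c$ is $0$ or $1$.

So the events defining $V_{r+1}(h)$ and $V_r(g)$ can differ only when $y\in Y_b$ and $\sigma(X)+\sigma(c)=a$. Condition on this, if it has positive probability. The first event then has probability $\frac25$. The second has probability $\frac{r+1-a}{2r+2}\le\frac25$, because by symmetry all $2r+2$ bits of $(X,c)$ are equally likely to be $0$.
\end{proof}

Let $r=\min\{n,\max\{1,5a\}\}$. Lemmas~\ref{lem:oddback} and~\ref{lem:oddfront} give
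$$M(0,n)\le M(0,r)\le M(r-1,1).$$
The only shifted admissible function on $\Omega_1$ is $x_1-\frac12$, and its composition with $\phi$ is $1-f_1$. So $M(r-1,1)$ is the density of $T(2^{r-1}1\,0^{n-r};d)$. This proves part $(ii)$.\qed

\section{Proof of Theorem~\ref{thm:rate}}

\subsection{Reduction to one coordinate}

A \emph{covering pair} consists of real functions $F,G$ on $\Z_q^n$ that are nondecreasing in the rank of each coordinate and satisfy $F(x)+G(y)\ge\|x-y\|$ for all $x,y$. Let $A$ be as in Corollary~\ref{cor:down} and put
$$F_A(x)=d/2+\min_{y\in A}\|x-y\|.$$
A compressed set is a union of products of initial segments, and so are its neighbourhoods. Hence $F_A$ is nondecreasing, and by the triangle inequality $(F_A,F_A)$ is a covering pair.

Fix $0<z<1$ and $s>0$, and let $Z(F)=\sum_xs^{\|x\|}z^{F(x)}$. Call $J\subseteq\{1,\dots,2m-1\}$ \emph{sparse} if it contains no two consecutive integers. For such a set put
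$$f_J(x)=\frac{m-|J|}2+|\{j\in J:j\le\rk x\}|.$$
The centred set $J_k=\{m-k+1,m-k+3,\dots,m+k-1\}$ gives $f_{J_k}=f_k$. The induction in the next proof is the usual tensorization argument, as in Maurey~\cite{Ma}.

\begin{lemma}\label{lem:tensor}
Every covering pair on $\Z_q^n$ satisfies $Z(F)Z(G)\le C^n$, where $C$ is the maximum of $Z(f_J)Z(f_{2m-J})$ over the sparse sets $J$.
\end{lemma}

\begin{proof}
Let $n=1$, and index the values by rank. Monotonicity and Lemma~\ref{lem:arc} give $F_a+G_b\ge D(a,b)$. For a uniform $\theta\in(0,1)$, the pair $(\lfloor F+\theta\rfloor,\lceil G-\theta\rceil)$ satisfies the same inequalities and has mean $(F,G)$. As $\log Z$ is convex, we may assume that $F$ and $G$ are integer valued.

Next lower $F_a$ to $\max_b(D(a,b)-G_b)$, which does not decrease $Z(F)$. Now $F_a\le F_{a+1}$, $F_{a+2}\le F_a+1$ and $F_{2m}=F_{2m-1}$. After adding opposite constants to $F$ and $G$, we have $F=f_J$ for a sparse $J$. The inequalities $G_b\ge m-F_{2m-1-b}$ for $b<2m$ and $G_{2m}\ge m-F_0$ say that $G\ge f_{2m-J}$. This proves the case $n=1$.

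For $n>1$ define $f$ and $g$ on $\Z_q$ by
$$z^{f(x)}=C^{-(n-1)/2}Z(F(x,\cdot)),\qquad z^{g(y)}=C^{-(n-1)/2}Z(G(y,\cdot)).$$
Both are nondecreasing in the rank. The induction hypothesis, applied to $F(x,\cdot)-|x-y|$ and $G(y,\cdot)$, gives $f(x)+g(y)\ge|x-y|$. Hence $Z(F)Z(G)=C^{n-1}Z(f)Z(g)\le C^n$.
\end{proof}

The next lemma shows that it is best to push the jumps to the middle. It plays the role of the lemma on centred intervals in~\cite{FGV}.

\begin{lemma}\label{lem:centre}
If $s=1$ and $J$ is sparse with $|J|=k$, then $Z(f_J)Z(f_{2m-J})\le P_k(z)^2$.
\end{lemma}

\begin{proof}
Let $J=\{j_1<\dots<j_k\}$. Exactly $j_i$ points have rank below $j_i$, so
$$z^{-(m-k)/2}Z(f_J)=qz^k+(1-z)\sum_{i=1}^kj_iz^{i-1}.$$
The $i$th element of $2m-J$ is $2m-j_{k+1-i}$. Thus $Z(f_J)+Z(f_{2m-J})$ equals a quantity depending only on $m,k,z$, minus
$$z^{(m-k)/2}(1-z)\sum_{i\le k/2}(j_{k+1-i}-j_i)(z^{i-1}-z^{k-i}).$$
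Each difference $j_{k+1-i}-j_i$ is smallest for $J=J_k$, and $2m-J_k=J_k$. Hence $Z(f_J)+Z(f_{2m-J})\le2P_k(z)$. The inequality of arithmetic and geometric means finishes the proof.
\end{proof}

With $s=1$, the two lemmas give $z^{d/2}|A|\le Z(F_A)\le P(z)^n$. This is the upper bound of the theorem, the case $z=1$ being trivial.

\subsection{The construction}

As $z\to0$ we have $z^{-\delta/2}P(z)\to\infty$. Also $\bar f_k(1)=\frac m2+\frac k{2q}>\frac\delta2$ for all $k$, so $z^{-\delta/2}P(z)$ is strictly increasing near $1$. Hence $R$ is attained at some $z\in(0,1)$. The one-sided derivatives there show that there are types $k,k'$, possibly equal, with
$$P_k(z)=P_{k'}(z)=P(z),\qquad\bar f_k(z)\le\delta/2\le\bar f_{k'}(z).$$
Choose $k_1,\dots,k_n\in\{k,k'\}$ with $\sum_i\bar f_{k_i}(z)=d/2+O(1)$. Since $\delta<m$, a positive proportion of these types are nonzero.

Put $S(x)=\sum_if_{k_i}(x_i)$ and give $x$ the probability $z^{S(x)}/P(z)^n$. Then $S$ is a sum of independent variables with at most two fixed distributions, and its mean is $d/2+O(1)$. Each nonconstant summand has lattice span $1$. By the local limit theorem, $d/2-1<S\le d/2$ has probability $\Omega(1/\sqrt n)$. Each point of this event has probability at most $z^{d/2-1}/P(z)^n=O(R^{-n})$. Therefore $|T(k_1\dots k_n;d)|=\Omega(R^n/\sqrt n)$.\qed

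\section{Proof of Theorem~\ref{thm:balls}}

\subsection{Comparing the types}

The function $z^{-m/2}P_m(z)$ is strictly convex in $\log z$ and tends to infinity at $0$. At $z=1$ it equals $q$ and has positive derivative. Since $P_0=qz^{m/2}$, there is $z'\in(0,1)$ with $P_m>P_0$ on $(0,z')$ and $P_m<P_0$ on $(z',1)$. Let $z''$ be the root of $z^{m-1/2}+2z^m=1$, so that $z_q=\min\{z',z''\}$.

\begin{lemma}\label{lem:types}
On $(0,z_q)$ we have $P_m>P_k$ for all $k<m$. On $(z'',1)$ we have $P_{m-1}>P_m$. If $q\ge9$, then $z''<z'$.
\end{lemma}

\begin{proof}
From the definition,
$$P_k(z)=z^{(m-k)/2}\Big((m-k)(1+z^k)+z^k+(1+z)\frac{1-z^k}{1-z}\Big).$$
With $y=\sqrt z$ and $u=(m-k)(1+y)+1$, this gives
$$P_k-P_{k-1}=\frac{(1-y)y^{m-k}}{1+y}\big(u-y^{2k-1}(u+2y)\big).$$
For $k=m$ the last factor is $1-z^{m-1/2}-2z^m$, which proves the second claim.

The function $k\mapsto\log\frac u{u+2y}-(2k-1)\log y$ is concave, so the $k$ with $P_k>P_{k-1}$ form an interval. For $z<z_q$ this interval contains $m$. Hence $P_k\le\max\{P_0,P_{m-1}\}<P_m$ for all $k<m$.

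Finally, $z=3^{-1/m}$ is larger than $z''$, and at this point
$$z^{-m/2}P_m(z)=\frac1{\sqrt3}+\frac2{\sqrt3}\coth\frac{\ln3}{2m}.$$
For $m=4$ this is $9.03\ldots>q$. For $m\ge5$ it exceeds $0.57+2.1m>q$, because $\coth x>1/x$. So $3^{-1/m}<z'$ when $m\ge4$.
\end{proof}

\subsection{Above the threshold}

Let $Q=P_m$ in the case of the ball, and $Q=\max\{P_0,P_m\}$ in the case of a cylinder. For every $z\in(0,1]$ the set has at most $z^{-d/2}Q(z)^n$ points. We show that $z^{-\delta/2}Q(z)$ has a unique minimizer, and that $P>Q$ there. As $P\ge Q$ everywhere, the minimum is then less than $R$, and Theorem~\ref{thm:rate} gives part $(ii)$.

The function $z^{-\delta/2}P_m(z)$ is strictly convex in $\log z$. Since $\delta_q<\delta<m$, it is decreasing at $z_q$ and increasing at $1$. So its minimizer lies in $(z_q,1)$, where $P_0$ or $P_{m-1}$ exceeds $P_m$.

For cylinders let $q\ge9$, so that $z_q=z''<z'$. On $[z',1]$ the function $z^{-\delta/2}Q(z)=qz^{(m-\delta)/2}$ is strictly increasing, and on $(0,z']$ we have $Q=P_m$. So the minimizer is unique and lies in $(z'',z']$, where $P_{m-1}>Q$.

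\subsection{Below the threshold}

Let $\rho=d/2$ and $b_j=|B_n(j)|$, and define $z<z_q$ by $\bar f_m(z)=\delta/2$.

A graded poset is \emph{normal} if it carries a random maximal chain whose element of each rank is uniformly distributed. By the theorem of Harper~\cite{Ha} and Hsieh and Kleitman~\cite{HK}, a product of normal posets with log-concave rank numbers again has both properties. Apply this to $\Z_q$, ordered as the two chains $0,1,\dots,m$ and $0,-1,\dots,-m$ with a common least element. We obtain a random path $x^0,\dots,x^{mn}$ in $\Z_q^n$ with $x^j$ uniform on the sphere $\|x\|=j$. We also see that the sphere sizes, and hence their partial sums $b_j$, are log-concave.

By Cram\'er's theorem, $\frac1n\log b_{\lfloor\tau n\rfloor}$ tends to a function of $\tau$ that is strictly concave near $\delta/2$ and has slope $-\log z$ at $\delta/2$. Together with log-concavity, this shows that $\zeta=b_\rho/b_{\rho+1}$ tends to $z$. It also shows that, for each fixed $\varepsilon>0$,
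\begin{equation}\label{eq:tangent}
\frac{b_j}{b_\rho}\le\zeta^{\rho-j}\ \text{ for all }j,\qquad
\frac{b_j}{b_\rho}\le e^{-\Omega(n)}\zeta^{\rho-j}\ \text{ for }j\ge\rho+\varepsilon n.
\end{equation}

We apply Lemma~\ref{lem:tensor} with $\zeta$ in place of $z$ and with a fixed $s>1$ close to $1$. The only sparse set of size $m$ is $J_m$, and it contributes $P_m(s\zeta)^2$. At the parameters $1$ and $z$ every other sparse set contributes strictly less than $J_m$, by Lemmas~\ref{lem:centre} and~\ref{lem:types}. By continuity $C=P_m(s\zeta)^2$ for large $n$, so
\begin{equation}\label{eq:tilt}
\sum_xs^{\|x\|}\zeta^{F_A(x)}\le P_m(s\zeta)^n.
\end{equation}

Let $\pi_j=(b_j-b_{j-1})(s\zeta)^j/P_m(s\zeta)^n$. This is the distribution of a sum of $n$ bounded independent variables. As $s>1$, its mean is at least $\rho+2\varepsilon n$ for some fixed $\varepsilon>0$. Hence $\sum_{j\le\rho+\varepsilon n}\pi_j=e^{-\Omega(n)}$.

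Let $K$ be the last index with $x^K\in A$. Since $A$ is compressed, $|A|=\E b_K$ and $F_A(x^j)\le\rho+j-\min\{j,K\}$. Thus \eqref{eq:tilt} gives
$$\E\,\Theta(K)\le1,\qquad\text{where }\ \Theta(k)=\sum_j\pi_j\,\zeta^{\rho-\min\{j,k\}}.$$
It remains to show that $\Theta(k)\ge(1-e^{-\Omega(n)})b_k/b_\rho$ for every $k$.

Let $k_0$ be a mode of $\pi$. Then $\pi_{k_0}\ge1/(mn+1)$, and so $k_0>\rho+\varepsilon n$.

\medskip
\textit{Case 1:} $k\le\rho+\varepsilon n$. We have $\Theta(k)\ge\zeta^{\rho-k}\sum_{j\ge k}\pi_j$, and the first part of \eqref{eq:tangent} applies.

\medskip
\textit{Case 2:} $\rho+\varepsilon n<k\le k_0$. The second part of \eqref{eq:tangent} gives $\Theta(k)\ge\pi_{k_0}\zeta^{\rho-k}\ge b_k/b_\rho$.

\medskip
\textit{Case 3:} $k>k_0$. By Case 2, $\pi_{k_0}\zeta^{\rho-k_0}\ge b_{k_0}/b_\rho$. The ratio $\pi_j\zeta^{\rho-j}/(b_j-b_{j-1})$ is proportional to $s^j$, so it is at least $1/b_\rho$ for all $j\ge k_0$. Hence $\Theta(k)\ge\sum_{j=k_0}^k\pi_j\zeta^{\rho-j}\ge b_k/b_\rho$.

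\medskip
Therefore $b_\rho\le|A|\le(1+e^{-\Omega(n)})b_\rho$, which is part $(i)$.\qed

\section{Concluding remarks}

The exact value of $L_q(n,d)$ remains open for odd $q\ge7$. For $q=3$ and $q=5$, some optimal set is a truncated ball with at most one coordinate of a type other than $0$ and $m$. The proof of Theorem~\ref{thm:balls}$(ii)$ shows that this fails for every odd $q\ge9$, since one such coordinate changes the estimate only by a constant factor. We do not know whether it holds for $q=7$.

We also do not know whether the exponentially small error in Theorem~\ref{thm:balls}$(i)$ is in fact zero for large $n$, or whether truncated balls are always optimal up to a factor depending only on $q$.

\end{document}
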